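\documentclass[a4paper,11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\aut}{aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{From derangements without successions to\\ differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutations without fixed points are counted by a linear recurrence with
polynomial coefficients, and so are permutations without successions. We
prove that no such recurrence counts the permutations that obey both
restrictions. In fact their generating function satisfies no algebraic
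differential equation, and the same is true of derangements with no
increasing run of length $r$, for every $r\geq 2$. We extend Claesson's
cluster expansion for Hertzsprung patterns to derangements and use its
factorial weights to analyse it $2$-adically. New poles keep appearing as
the precision grows, and we show that this cannot happen for a
differentially algebraic series.
\end{abstract}

\section{Introduction}

In 1708 Pierre R\'emond de Montmort asked how often a shuffled deck has no
card in its original place. The number of such permutations of $[n]$, the
\emph{derangements}, satisfies $D_n=(n-1)(D_{n-1}+D_{n-2})$. One may
instead ask that no card be followed by the card that followed it before
the shuffle. This forbids \emph{successions} $\pi(i+1)=\pi(i)+1$, and the
answer satisfies $s_n=(n-1)s_{n-1}+(n-2)s_{n-2}$. The two problems are
close relatives; see Diaconis, Evans and Graham~\cite{DEG}. Their
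generating functions are
\[
  \frac1{1+x}\sum_{m\geq0}m!\Bigl(\frac{x}{1+x}\Bigr)^{m}
  \quad\text{and}\quad
  \sum_{m\geq0}m!\Bigl(\frac{x}{1+x}\Bigr)^{m}.
\]
Now impose both conditions. For $n=4$ the permutations that remain are
$2143$, $2413$, $3142$ and $4321$. The counting sequence starts $1$, $0$,
$1$, $0$, $4$, $14$, $102$, $682$ and is A209322 in the OEIS~\cite{OEIS}.
Does it too satisfy a recurrence?

A sequence is \emph{P-recursive} if it satisfies a nontrivial linear
recurrence with polynomial coefficients. Equivalently, its generating
function is \emph{D-finite}: it satisfies a nontrivial linear differential
equation with polynomial coefficients. More generally, $F(x)$ is
\emph{differentially algebraic} if $\Phi(x,F,F',\dots,F^{(s)})=0$ for some
nonzero complex polynomial $\Phi$. Otherwise it is \emph{differentially
transcendental}.

Following Claesson~\cite{Claesson}, an occurrence of the \emph{Hertzsprung
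pattern} $\tau$ in $\pi$ is a factor of $\pi$ obtained by adding a constant
to every letter of $\tau$. An occurrence of $\id_r=12\dots r$ is an
\emph{increasing run} of length $r$, and successions are the case $r=2$.

Each of our two restrictions belongs to a large P-recursive family. For a
finite set $S$, the permutations with $\pi(i)-i\notin S$ for all $i$ are
counted by a P-recursive sequence, because the relevant rook polynomials
have a rational generating function~\cite[Section~4.7]{EC1}.
Gessel~\cite{Gessel} proved P-recursiveness for Latin rectangles with a
fixed number of rows. In the other family, Jackson and Read~\cite{JR}
counted permutations without increasing runs of a given length.
Claesson~\cite{Claesson} showed that the avoiders of any finite antichain
of Hertzsprung patterns have a generating function
\begin{equation}\label{eq:claesson}
  \sum_{m\geq0}m!\,R(x)^m
\end{equation}
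with $R$ rational, and such a series is D-finite. Spahn and
Zeilberger~\cite{SZ} studied the related condition $\pi(i+a)-\pi(i)\neq b$
and asked whether it always gives a P-recursive sequence.

Does P-recursiveness survive when the two families are combined? This is
not a named conjecture, but to our knowledge it has been open even for
derangements without successions. The nearest negative result that we know
concerns classical patterns: Garrabrant and Pak~\cite{GP} used a parity
argument to produce a very large set of them whose avoiders are not
counted by a P-recursive sequence.

We show that the answer is no, already in the simplest case. Let $d_n$ be
the number of derangements of $[n]$ that avoid $\id_r$. We prove in
Theorem~\ref{thm:main} that
\[
  \sum_{n\geq0}d_nx^n \text{ is differentially transcendental for every }
  r\geq2.
\]
By contrast, derangements that avoid patterns which cannot overlap are
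counted by a P-recursive sequence (Theorem~\ref{thm:positive}).

The idea behind~\eqref{eq:claesson} is to mark occurrences, as in the
cluster method of Goulden and Jackson~\cite{GJ}, and then contract each
cluster to a point. The factor $m!$ appears because the contracted clusters
can be permuted freely. In Section~\ref{sec:enum} we apply this idea to
derangements. Marked fixed points cannot be moved, but the gaps between
them can, so factorials appear again. They make the expansion finite modulo
every prime power.

In Section~\ref{sec:poles} we turn this into a test for differential
transcendence. Few such tests are available~\cite{Pak}. Those of
Klazar~\cite{Klazar} and of Bostan, Di Vizio and Raschel~\cite{BDR} start
from a functional equation, and ours does not need one. It is modelled on
the test of Guttmann and Enting~\cite{GE}, made rigorous by
Bousquet-M\'elou and Rechnitzer~\cite{BR}, which shows that a series
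$\sum H_n(x)y^n$ is not D-finite by examining the poles of the $H_n$. We
let a prime play the role of $y$, and we handle nonlinear equations by
linearizing them at the solution. That step is classical; Sibuya and
Sperber~\cite{SS} use it in a $p$-adic setting.

\section{Enumeration}\label{sec:enum}

Fix $r\geq2$ and put $F(x)=\sum_n d_nx^n$. A \emph{marked permutation} is a
triple $(\pi,M,X)$, where $M$ is a set of occurrences of $\id_r$ in $\pi$
and $X$ is a set of fixed points of $\pi$. By inclusion--exclusion, $d_n$
is the sum of $(-1)^{|M|+|X|}$ over the marked permutations of $[n]$.

As in~\cite{Claesson}, cut $\pi$ between any two adjacent letters that do
not lie in a common member of $M$. We call the resulting factors
\emph{blocks}. A block is either a single letter or a cluster of
overlapping marked occurrences, and in both cases it is an increasing run.
Each occurrence in a cluster, after the first, adds between $1$ and $r-1$
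letters. So if $c_\ell$ is the sum of $(-1)^{|M|}$ over the markings that
make $\id_\ell$ a single block, then
\begin{equation}\label{eq:R}
  R(x):=\sum_{\ell\geq1}c_\ell x^\ell
  =x-\frac{x^r}{1+x+\dots+x^{r-1}}
  =\frac{x-x^r}{1-x^r}
  =1-\frac{1}{1+x+\dots+x^{r-1}}.
\end{equation}
Thus $c_\ell=1$ if $\ell\equiv1\pmod r$, $c_\ell=-1$ if
$\ell\equiv0\pmod r$, and $c_\ell=0$ otherwise.

Call a block \emph{pinned} if it meets $X$ and \emph{free} otherwise. All
letters of a pinned block are fixed points, and the signs of its nonempty
subsets add up to $-1$. Hence a free block of length $\ell$ has weight
$c_\ell$ and a pinned one has weight $-c_\ell$.

The maximal intervals of $[n]$ not covered by pinned blocks are the
\emph{gaps}. The gaps are the same whether we regard $[n]$ as the set of
positions or as the set of values. The positions of a free block lie in one
gap, and so do its values.

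This leads to the following definition. Given positive integers
$L=(L_1,\dots,L_K)$, take $K$ disjoint intervals of positions and $K$
disjoint intervals of values, both with lengths $L_1,\dots,L_K$. A
\emph{filling} cuts every interval into subintervals and matches the
position subintervals bijectively with the value subintervals, preserving
lengths. The matched pairs are its blocks, and its weight is the product of
$c_\ell$ over their lengths. Let $z(L)$ be the total weight of all
fillings, and put
\[
  Z_K(x)=\sum_{L_1,\dots,L_K\geq1}z(L)\,x^{L_1+\dots+L_K}.
\]

Before the first gap and after the last there is an arbitrary sequence of
pinned blocks, with generating function $1/(1+R)$. Between two consecutive
gaps there is a nonempty sequence, with generating function $-R/(1+R)$. We
have proved the following.

\begin{theorem}\label{thm:expansion}
We have
\[
  F(x)=\frac{1-x^r}{1+x-2x^r}+\sum_{K\geq1}w_K(x)Z_K(x),
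\]
where
\[
  w_K(x)=\frac{(-R)^{K-1}}{(1+R)^{K+1}}
  =\frac{(x^r-x)^{K-1}(1-x^r)^2}{(1+x-2x^r)^{K+1}}.
\]
\end{theorem}

With one gap the blocks can be permuted at will, so
$Z_1=\sum_{m\geq1}m!R^m$, as in~\eqref{eq:claesson}. We know no closed form
for $Z_K$ in general, but the next two lemmas give all that we need. Put
$q=x^r$ and $(q)_a=(1-q)(1-q^2)\cdots(1-q^a)$.

\begin{lemma}\label{lem:factorial}
The series $Y_K=Z_K/K!$ has integer coefficients, and
\begin{equation}\label{eq:Y}
  Y_K\equiv\sum_{a+b=K}\frac{x^aq^b}{(q)_a(q)_b}\pmod 2.
\end{equation}
\end{lemma}

\begin{proof}
The number $z(L)$ does not depend on the order of the $L_i$. For an integer
partition $\lambda$, let $\aut(\lambda)$ be the product of the factorials
of the multiplicities of its parts. Then
\[
  Z_K=\sum_\lambda\frac{K!}{\aut(\lambda)}\,z(\lambda)\,x^{|\lambda|},
\]
where $\lambda$ runs over the partitions with exactly $K$ parts.

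A filling for $\lambda$ is obtained, in exactly one way, by four choices.
\begin{enumerate}
\item Cut the value intervals into blocks.
\item Partition the set of blocks into $K$ unordered classes whose total
  lengths are the parts of $\lambda$.
\item Assign the classes bijectively to position intervals of the right
  lengths. There are $\aut(\lambda)$ ways to do this.
\item Order the blocks in each class.
\end{enumerate}
Hence $z(\lambda)/\aut(\lambda)$ is the sum, over the first two choices, of
\[
  \prod_{\text{blocks}}c_\ell\;\cdot\prod_{\text{classes }C}|C|!,
\]
and in particular it is an integer.

A term of this sum is even unless every class is a single block. In that
case there are exactly $K$ blocks, so no value interval is cut. Therefore
$z(\lambda)/\aut(\lambda)\equiv\prod_i c_{\lambda_i}\pmod2$.

Modulo $2$, then, $Y_K$ counts the partitions into $K$ parts each congruent
to $1$ or $0$ modulo $r$. Those with $a$ parts of the first kind and $b$ of
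the second are counted by the corresponding term of~\eqref{eq:Y}.
\end{proof}

\begin{lemma}\label{lem:rational}
For all $K,k\geq1$ there is an $N$ such that $(q)_K^N\,Z_K$ is congruent to
a polynomial modulo $2^k$.
\end{lemma}

\begin{proof}
Given a filling, let $m_{ab}$ be the number of blocks with positions in the
$a$th interval and values in the $b$th. Let $o_a$ and $i_b$ be the row and
column sums of $m=(m_{ab})$; they are positive. Let $\Gamma_m$ be the
digraph on $[K]$ with $m_{ab}$ labelled edges from $a$ to $b$.

The $a$th position interval and the $a$th value interval have the same
length. So, once the blocks are identified with the edges of $\Gamma_m$,
their lengths form a \emph{circulation}: at each vertex, the sum over
outgoing edges equals the sum over incoming edges. Put
\[
  G_m(x)=\sum_{(\ell_e)}\;\prod_e c_{\ell_e}x^{\ell_e},
\]
where the sum is over the positive integer circulations on $\Gamma_m$. A
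filling with labelled blocks consists of such a circulation together with
an ordering of the outgoing edges and of the incoming edges at each vertex.
Each filling has $\prod m_{ab}!$ labellings. Thus
\[
  Z_K=\sum_m\frac{\prod_a o_a!\,\prod_b i_b!}{\prod_{a,b}m_{ab}!}\,G_m(x).
\]
The coefficient of $G_m$ is $\prod_a o_a!$ times a product of multinomial
coefficients. Hence only finitely many $m$ contribute modulo $2^k$, and it
suffices to show that some power of $(q)_K$ is a denominator for $G_m$.

Fix the residue of each $\ell_e$ modulo $r$. This fixes
$\prod_e c_{\ell_e}$. Let $V$ be the $\QQ$-vector space with a basis
consisting of the positive integer circulations with these residues, graded
by $\sum_e\ell_e$. For each directed cycle $\gamma$ of $\Gamma_m$, let a
variable $t_\gamma$ of degree $r|\gamma|$ act on $V$ by adding $r$ to every
edge of $\gamma$.

By Dickson's lemma, only finitely many basis elements are minimal in the
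coordinatewise order. If $\ell\geq\ell'$ are basis elements, then
$(\ell-\ell')/r$ is a nonnegative integer circulation, and hence a sum of
directed cycles. So $V$ is a finitely generated graded module over the
polynomial ring in the $t_\gamma$. By the Hilbert--Serre
theorem~\cite[Theorem~11.1]{AM}, its Hilbert series is a polynomial divided
by $\prod_\gamma(1-q^{|\gamma|})$. A cycle has at most $K$ edges, so every
factor of this product divides $(q)_K$.
\end{proof}

\begin{example}\label{ex:mod4}
Let $r=2$. Every $c_\ell$ is odd, so
$Y_K\equiv x^K/\bigl((1-x)\cdots(1-x^K)\bigr)\pmod2$. Modulo $4$ only the
terms with $K\leq3$ survive in Theorem~\ref{thm:expansion}, and
$Z_1\equiv R+2R^2+2R^3$. Adding them gives
\[
  F(x)\equiv1+x^2+\frac{2x^5}{(1-x)(1-x^3)}\pmod4.
\]
So $d_n$ is even for $n\geq3$, and from $n=5$ on its residues modulo $4$
repeat the cycle $2,2,2,0,0,0$. The factor $1-x^3$ is invisible modulo $2$.
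It comes from three long blocks that permute three gaps cyclically.
\end{example}

The cycles in this example need arbitrarily long blocks. When the blocks
have bounded length, a recurrence does exist. We say that two patterns
\emph{overlap} if distinct occurrences of them can share a letter.

\begin{theorem}\label{thm:positive}
Let $T$ be a finite set of Hertzsprung patterns of length at least $2$, no
two of which, equal or not, overlap. Then the number of $T$-avoiding
derangements of $[n]$ is P-recursive.
\end{theorem}

\begin{proof}
Mark occurrences and fixed points as before. There are finitely many types
of blocks, $\beta_1,\dots,\beta_s$: the single letter, with sign
$\epsilon_i=1$, and the members of $T$, with sign $\epsilon_i=-1$. A free
block has weight $\epsilon_i$ and a pinned block has weight $-\epsilon_i$.

The \emph{offset} of a block is its least value minus its least position. A
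pinned block contains a fixed point. It follows that only finitely many
offsets occur for pinned blocks, and that the pinned blocks are ordered in
the same way by position and by value. If two consecutive pinned blocks
have offsets $\delta$ and $\delta'$ and are separated by $L$ positions,
then they are separated by $L+\delta'-\delta$ values. The two ends of the
permutation behave like offset $0$.

Let $f_L(y)$ be the coefficient of $t^L$ in
$1/(1-\sum_i y_it^{|\beta_i|})$, with $f_L=0$ for $L<0$. The series
$\sum_L f_L(y)f_{L+\delta'-\delta}(y')x^L$ is a Hadamard product of
rational series in $x$, and so it is rational in $x,y,y'$. The
transfer-matrix method on offsets now gives a rational series $W(x,y,y')$
that counts, with signs, the placements of pinned blocks together with
tilings of the remaining positions and values by blocks. Here $y$ records
the types used for the positions and $y'$ those used for the values.

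Matching blocks of equal type, we find that the number we seek is
\[
  \sum_{0\leq m_1,\dots,m_s\leq n}\;\prod_i m_i!\,\epsilon_i^{m_i}
  \cdot[x^ny^m(y')^m]\,W.
\]
The generating function of this sequence is obtained from $W$ by taking
diagonals, taking a Hadamard product with a D-finite series, and
multiplying by $\prod_i(1-y_i)^{-1}$. All of these operations preserve
D-finiteness~\cite{Lipshitz}.
\end{proof}

\section{Late poles}\label{sec:poles}

Fix a prime $p$. For $H\in\ZZ[[x]]$, let $\overline H$ be its reduction
modulo $p$. We call $H$ \emph{$p$-rational} if for every $k$ there is a
$Q\in\ZZ[x]$, with $Q(0)=1$, such that $QH$ is congruent to a polynomial
modulo $p^k$. Let $\zeta$ belong to the algebraic closure of $\FF_p$. We
say that $H$ is \emph{regular at $\zeta$} if, for every $k$, there is such
a $Q$ with $\overline Q(\zeta)\neq0$. Being $p$-rational is thus the same
as being regular at $0$.

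Ordinary derivatives of high order vanish modulo $p$, so we use the divided
derivatives $\partial_i=\frac1{i!}\frac{d^i}{dx^i}$. The series
$\partial_iH$ is the coefficient of $h^i$ in $H(x+h)$. This definition
makes sense in any characteristic, for both power series and rational
functions, and it commutes with reduction modulo $p$.

\begin{lemma}\label{lem:ring}
The series that are regular at $\zeta$ form a ring that contains $\ZZ[x]$
and is closed under every $\partial_i$. If $H\in\ZZ[[x]]$ and $pH$ is
regular at $\zeta$, then so is $H$. If $H$ is regular at $\zeta$, then
$\overline H$ is a rational function with no pole at $\zeta$.
\end{lemma}

\begin{proof}
Closure under sums and products is clear, as is the last claim. For
$N,Q\in\ZZ[x]$, expanding $N(x+h)/Q(x+h)$ in $h$ shows that
$Q^{i+1}\partial_i(N/Q)\in\ZZ[x]$. Finally, if
$Q\cdot pH\equiv N\pmod{p^{k+1}}$, then $p$ divides $N$ and
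$QH\equiv N/p\pmod{p^k}$.
\end{proof}

Let $H$ be $p$-rational. We say that $H$ has \emph{late poles of order at
most $e$} if there are distinct points $\zeta_1,\zeta_2,\dots$, integers
$v_j\to\infty$, and decompositions
\[
  H=A_j+p^{v_j}B_j,\qquad A_j,B_j\in\ZZ[[x]],
\]
such that $A_j$ is regular at $\zeta_j$ and $\overline{B_j}$ has a pole at
$\zeta_j$ whose order is between $1$ and $e$. By Lemma~\ref{lem:ring},
$B_j$ is $p$-rational, so the last condition makes sense.

\begin{lemma}\label{lem:simple}
A $p$-rational series with late poles of order at most $1$ is
differentially transcendental.
\end{lemma}

\begin{proof}
Suppose that such a series $H$ is differentially algebraic. A linear
relation over $\CC$ among series with rational coefficients implies one
over $\QQ$. Hence there is a nonzero $\Phi\in\ZZ[x,y_0,\dots,y_s]$ with
\[
  \Phi[H]:=\Phi(x,\partial_0H,\dots,\partial_sH)=0.
\]
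Choose $\Phi$ of least total degree in $y_0,\dots,y_s$, and put
$\Phi_i=\partial\Phi/\partial y_i$. Some $\Phi_i$ is a nonzero polynomial,
and by minimality the corresponding series $\Phi_i[H]$ is nonzero.

Let $p^c$ be the largest power of $p$ that divides all the series
$\Phi_i[H]$, and let $\mu_i$ be the reduction of $\Phi_i[H]/p^c$. By
Lemma~\ref{lem:ring}, each $\mu_i$ is a rational function. Let $u$ be the
largest index with $\mu_u\neq0$.

Choose $j$ so that $v_j>c$, no $\mu_i$ has a pole at $\zeta_j$, and
$\mu_u(\zeta_j)\neq0$. Only finitely many $j$ fail these conditions. We
drop the subscript $j$. Taylor's formula gives
\[
  \Phi[A]=\Phi[H-p^vB]\equiv-p^v\sum_i\Phi_i[H]\,\partial_iB\pmod{p^{2v}}.
\]
Since $2v>v+c$, we can write $\Phi[A]=-p^{v+c}E$ with $E\in\ZZ[[x]]$ and
\[
  \overline E=\sum_{i\leq u}\mu_i\,\partial_i\overline B.
\]

By Lemma~\ref{lem:ring}, $\Phi[A]$ is regular at $\zeta$, and therefore so
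is $E$. Thus $\overline E$ has no pole at $\zeta$. On the other hand,
$\overline B$ is the sum of a rational function with no pole at $\zeta$ and
a term $b/(x-\zeta)$ with $b\neq0$. In every characteristic,
\[
  \partial_i\frac1{x-\zeta}=\frac{(-1)^i}{(x-\zeta)^{i+1}}.
\]
So $\overline E$ has a pole of order $u+1$ at $\zeta$, a contradiction.
\end{proof}

In characteristic $p$, a divided derivative may annihilate a pole of higher
order. We avoid this difficulty by splitting the series along arithmetic
progressions.

\begin{theorem}\label{thm:criterion}
A $p$-rational series with late poles of order at most $e$, for some $e$,
is differentially transcendental.
\end{theorem}

\begin{proof}
Let $H$ be such a series and let $P\geq e$ be a power of $p$. For
$0\leq t<P$, define the \emph{section}
$S_t\bigl(\sum a_nx^n\bigr)=\sum a_{Pn+t}x^n$. Then
\[
  H(x)=\sum_t x^t(S_tH)(x^P),\qquad
  x^t(S_tH)(x^P)=\frac1P\sum_{\omega^P=1}\omega^{-t}H(\omega x).
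\]
Differentially algebraic series form a ring that is closed under scaling
$x$. Moreover, $G(x)$ is differentially algebraic whenever $x^tG(x^P)$ is.
So if $H$ is differentially algebraic, then so are all its sections. By
Lemma~\ref{lem:simple}, it suffices to find a section that is $p$-rational
and has late poles of order at most $1$.

First, if $A$ is regular at $\zeta$, then $S_tA$ is regular at $\zeta^P$.
To see this, suppose that $QA$ is congruent to a polynomial modulo $p^k$.
From $Q(x)^P\equiv Q(x^P)\pmod p$ we get
\[
  Q(x)^{Pp^{k-1}}\equiv Q(x^P)^{p^{k-1}}\pmod{p^k}.
\]
Hence $Q(x^P)^{p^{k-1}}A$ is congruent to a polynomial, and so is its
section $Q^{p^{k-1}}S_tA$. Also
$\overline Q(\zeta^P)=\overline Q(\zeta)^P\neq0$. The case $\zeta=0$ shows
that the sections of $H$ are $p$-rational.

Second, suppose that $\overline B$ has a pole at $\zeta$ of order between
$1$ and $e$. Let $U\in\FF_p[x]$ be the product of the distinct irreducible
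factors of its denominator, where those that do not vanish at $\zeta$ are
taken with their full multiplicities. Then $U$ has a simple zero at
$\zeta$, and hence at the conjugate $\zeta^P$. Since $P\geq e$, the product
$U(x^P)\overline B=U^P\overline B$ is a polynomial, so every
$U\cdot S_t\overline B$ is a polynomial. Thus every section of
$\overline B$ has at most a simple pole at $\zeta^P$. At least one of them
does have a pole there, since otherwise
$\overline B=\sum_t x^t(S_t\overline B)(x^P)$ would have none at $\zeta$.

Apply these two facts to $S_tH=S_tA_j+p^{v_j}S_tB_j$. The points
$\zeta_j^P$ are distinct, and some $t$ works for infinitely many $j$.
\end{proof}

\begin{example}
Compositions with distinct parts have the generating function
\[
  \sum_{K\geq0}\frac{K!\,x^{K(K+1)/2}}{(1-x)(1-x^2)\cdots(1-x^K)},
\]
which is $2$-rational. Let $d$ be odd, let $\zeta$ have order $d$, and let
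$2^v$ be the largest power of $2$ dividing $d!$. The terms with $K<d$ are
regular at $\zeta$, and those with $K>d$ are divisible by $2^{v+1}$. The
term $K=d$, divided by $2^v$, has a simple pole at $\zeta$ modulo $2$. So
the series is differentially transcendental.
\end{example}

The expansion of Theorem~\ref{thm:expansion} behaves in the same way.

\begin{theorem}\label{thm:main}
For every $r\geq2$, the generating function for derangements with no
increasing run of length $r$ is differentially transcendental. In
particular, the number of derangements of $[n]$ without successions is not
P-recursive.
\end{theorem}

\begin{proof}
We take $p=2$. By Lemma~\ref{lem:factorial}, only finitely many terms of
Theorem~\ref{thm:expansion} are nonzero modulo $2^k$. Each term is
$2$-rational by Lemma~\ref{lem:rational}. Hence $F$ is $2$-rational.

Fix a root $\omega$ of $1+t+\dots+t^{r-1}$ in the algebraic closure of
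$\FF_2$, so that $\omega^r=1$. Let $d>r$ be a prime. It is odd and coprime
to $r$. Choose $\omega'$ with $(\omega')^r=1$ and $(\omega')^d=\omega$.
Choose $\eta$ of order $d$, and put $\zeta=\omega'\eta$. Then
\[
  \zeta^d=\omega,\qquad \zeta^r\text{ has order }d.
\]
The only prime greater than $r$ that divides the order of $\zeta$ is $d$.
So different primes $d$ give different points $\zeta$, and none of $\zeta$,
$\zeta^{r-1}$ and $\zeta^r$ equals $1$.

Let $2^v$ be the largest power of $2$ dividing $d!$, and write $F=A+2^vB$
with
\[
  A=\frac{1-x^r}{1+x-2x^r}+\sum_{K<d}w_KZ_K,\qquad
  B=\sum_{K\geq d}\frac{K!}{2^v}\,w_KY_K.
\]
Modulo $2$, neither $1+x-2x^r$ nor any $(q)_K$ with $K<d$ vanishes at
$\zeta$. By Lemma~\ref{lem:rational}, $A$ is therefore regular at $\zeta$.

Since $d+1$ is even, $K!/2^v$ is even for $K>d$, and so
$\overline B=\overline{w_d}\,\overline{Y_d}$. The formula for $w_d$ shows
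that $\overline{w_d}$ has neither a zero nor a pole at $\zeta$.

It remains to examine $\overline{Y_d}$, which is given by~\eqref{eq:Y}. The
terms with $a<d$ and $b<d$ have no pole at $\zeta$. By~\eqref{eq:R}, the
other two terms add up, modulo $2$, to
\[
  \frac{x^d-x^{rd}}{(q)_{d-1}(1-x^{rd})}
  =\frac1{(q)_{d-1}}
  \Bigl(1-\frac1{1+x^d+\dots+x^{(r-1)d}}\Bigr).
\]
As $d$ is odd, $\zeta$ is a simple root of $x^d-\omega$. So this function
has a pole at $\zeta$ whose order is the multiplicity of $\omega$ as a root
of $1+t+\dots+t^{r-1}$. That multiplicity lies between $1$ and $r-1$.

Finally, $v\to\infty$ as $d\to\infty$. Thus $F$ has late poles of order at
most $r-1$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section*{Questions, conjectures and remarks}

Theorems~\ref{thm:positive} and~\ref{thm:main} suggest a classification.

\begin{conjecture}
Let $\tau$ be a Hertzsprung pattern of length at least $2$. The number of
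$\tau$-avoiding derangements of $[n]$ is P-recursive if and only if $\tau$
does not overlap itself.
\end{conjecture}

We have proved the ``if'' part in general, but the ``only if'' part just
for increasing patterns. For other patterns the pinned blocks can have
different offsets, so the gaps cannot be permuted freely and
Lemma~\ref{lem:factorial} does not apply. For decreasing runs the offsets
are even unbounded. In particular, we do not know the answer for the
derangements in Hertzsprung's original problem, where both $12$ and $21$
are forbidden.

Two other cases seem worth trying. One is the m\'enage problem with
successions forbidden. The other forbids $\pi(i+1)-\pi(i)=1$ and
$\pi(i+2)-\pi(i)=2$ together, which is a simple two-distance version of the
problem of Spahn and Zeilberger. We expect that neither sequence is
P-recursive.

The proof of Lemma~\ref{lem:simple} also works in the setting that inspired
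it. Replace $\ZZ$ by $\QQ[[y]]$ and $p$ by $y$. In characteristic zero,
$\partial_i$ raises the order of every pole by exactly $i$, so no bound on
the orders is needed. The conclusion is that a power series
$\sum_nH_n(x)y^n$, in which the $H_n\in\QQ(x)$ have infinitely many poles
altogether, satisfies no algebraic differential equation in $x$ over
$\CC(x,y)$. Rechnitzer~\cite{Rechnitzer} proved that the generating
function of self-avoiding polygons on the square lattice, by horizontal and
vertical half-perimeter, has this form, and he deduced that it is not
D-finite. It is therefore not differentially algebraic either. We have not
seen this consequence stated, though it may be known.

\section*{Appendix}

The table gives the coefficient of $x^n$ in each term of
Theorem~\ref{thm:expansion} for $r=2$. The row $K=0$ is the initial
rational term.
\[
\begin{array}{c|rrrrrr}
n&0&1&2&3&4&5\\\hline
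K=0&1&-1&2&-4&8&-16\\
K=1&0&1&-1&6&-2&62\\
K=2&0&0&0&-2&-2&-38\\
K=3&0&0&0&0&0&6\\\hline
d_n&1&0&1&0&4&14
\end{array}
\]

\end{document}
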